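\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\G}{\Gamma}
\newcommand{\C}{{\cal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\avg}{\mathop{\rm avg}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\title{ON TERWILLIGER'S FINITENESS CONJECTURE FOR GRAPHS OF LARGE GIRTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a connected graph of bounded valency and of girth $2s-1$ or $2s$, for which
the intersection numbers $a_{s-1}=a$ and $c_s=c\ge 2$ exist. Terwilliger conjectured in 1983
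that $\G$ is finite. We prove this for all $s$ exceeding an absolute constant, with no restriction
on $a$, $c$ or the valency. Together with recent results of Chen, this establishes the conjecture
for all but finitely many pairs $(s,c)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

An {\em $(s,c,a,k)$-graph} is a graph of maximum valency $k$ and girth $2s-1$ or $2s$ which looks
like a distance-regular graph as far as its shortest even cycles reach: two vertices at distance
$s$ are joined by $c\ge 2$ paths of length $s$, and two vertices at distance $s-1$ by $a$ such paths
(see Section~\ref{sec:prelim} for formal definitions). Terwilliger \cite{T} introduced these graphs
in his work on the diameter of distance-regular graphs, and conjectured that this local information
already forces the graph to be finite. He proved the conjecture for $a\le c$.

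\smallskip
The case $s=2$, that of amply regular graphs, has received the most attention. Here Chen, Hu, Liu
and Zhang \cite{CHLZ} proved finiteness for $a\le 6c-9$ using discrete Ricci curvature. For general $s$,
Chen and Liu \cite{CL} sharpened Terwilliger's diameter bounds in the range $a\le c$. The strongest
results so far are due to Chen \cite{C}, who used a generalized Bakry--\'Emery curvature to prove
the conjecture
\begin{equation}
\label{eq:chen}
\hbox{for } s=2,\ c\ge 8, \qquad \hbox{and for } s\ge 3,\ c\ge 3,\ (s,c)\ne(4,3).
\end{equation}
This leaves the case $c=2$ open for every $s$, and Chen singles it out as the one that appears hardest.
In this case his result for general $s$ goes beyond Terwilliger's only for $a=3$ and $k\ge 10^8$.

\smallskip
Our main result settles the conjecture, including the case $c=2$, for all graphs of large girth.

\begin{theorem}
\label{the:main}
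There is an absolute constant $s_0$ such that every $(s,c,a,k)$-graph with $s\ge s_0$ is finite.
Moreover, for each choice of $s\ge s_0$, $c$, $a$ and $k$ there are, up to isomorphism,
only finitely many $(s,c,a,k)$-graphs.
\end{theorem}

Combining this with \eqref{eq:chen} we obtain the following.

\begin{corollary}
\label{cor:main}
For all but finitely many pairs $(s,c)$, Terwilliger's conjecture holds for all $a$ and $k$.
\end{corollary}

We do not prove the whole conjecture. The pairs that remain are $(s,2)$ with $s<s_0$, $(2,c)$ with
$c\le 7$, and $(4,3)$. The constant $s_0$ is effective but large, and we do not compute it.
The proof of Theorem~\ref{the:main} does not depend on \eqref{eq:chen}.

\smallskip
The curvature inequalities of \cite{C,CHLZ} are checked at one vertex at a time. We instead sum
over all short cycles of the graph, in the spirit of Garland's method \cite{G}, which allows us to
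rotate them. On its own this gives only a spectral gap. To pass to finiteness we weight the cycles by a
Green function and bound the entropy of the random walk. Entropy methods of this kind go back to
Avez \cite{A} and to Kaimanovich and Vershik \cite{KV}, and were applied to graphs of nonnegative
curvature by Salez \cite{S}. Summed convexity inequalities along quadrangles appear in the work of
Caputo, Dai Pra and Posta \cite{CDP}. The use of $2s$-cycles to move a path parallel to itself underlies
the diameter bounds of \cite{CL,T}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

In this section we fix terminology and state the results from the literature that the proof needs.
Graphs are simple, undirected and connected, but may be infinite. We write $\partial$ for the distance,
$N_i(x)$ for the set of vertices at distance $i$ from $x$, and $N(x)=N_1(x)$.

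Let $s,c,k\ge 2$ and $a\ge 0$ be integers. A graph of maximum valency $k$ and of girth $2s-1$ or $2s$
is an {\em $(s,c,a,k)$-graph} if
$$
|N_{s-1}(x)\cap N(y)|=\left\{\begin{array}{ll}
c & \hbox{whenever } \partial(x,y)=s,\\
a & \hbox{whenever } \partial(x,y)=s-1.\end{array}\right.
$$

\begin{theorem}[Terwilliger \cite{T}]
\label{the:ter}
For an $(s,c,a,k)$-graph $\G$ the following hold.
\begin{itemize}
\item[{\rm (i)}] $\G$ is regular or bipartite.
\item[{\rm (ii)}] If $a\le c$, then $\G$ is finite.
\end{itemize}
\end{theorem}

An {\em $n$-arc} is a walk $(x_0,\ldots,x_n)$ with $x_{i-1}\ne x_{i+1}$ for $0<i<n$. By an
{\em $n$-cycle} we mean a sequence $(x_i)_{i\in\ZZ_n}$ of distinct vertices in which consecutive vertices
are adjacent. Our cycles thus have an initial vertex and an orientation.

We write $X\lesssim Y$ if $X\le KY$ for an absolute constant $K>0$, where $X$ may be negative, and $X=O(Y)$ if
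$|X|\lesssim Y$. These constants never depend on $s$, $c$, $a$ or $k$. Logarithms are natural,
$x_+=\max\{x,0\}$, and $\one(\cdot)$ is $1$ or $0$ according to whether the enclosed condition holds or not.
For $x,y>0$ let $h(x,y)=x\log(x/y)-x+y$. From $\log z\le z-1$ we get
\begin{equation}
\label{eq:h1}
h(x,y)\ge(\sqrt x-\sqrt y)^2,\qquad y\le 2x+2h(x,y),\qquad h(x,1)\le (x-1)^2 .
\end{equation}
The function $(1-1/z)/\log z$ decreases for $z>1$ and is less than $5/6$ at $z=3/2$. Hence
\begin{equation}
\label{eq:h2}
h(x,y)\ge \tfrac16\, x\log(x/y)\qquad\hbox{if } x/y\ge 3/2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arcs and cycles}
\label{sec:arcs}

In this section we describe the short cycles of a hypothetical counterexample. By
Theorem~\ref{the:ter}, an infinite $(s,c,a,k)$-graph has $a>c$. It is therefore not bipartite, and so it is
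regular. We use the following notation from now on.

\begin{notation}
\label{blank}
Let $\G$ be an infinite $(s,c,a,k)$-graph with $s\ge 30$, and let $q=k-1$, so that $2\le c<a\le q$. Let
$m=\lfloor s/2\rfloor$, $\ell=s-m$ and $\nu=kq^{s-2}$. Let $P$ be the operator which averages a function
over the neighbours of each vertex, and let $\sigma(P)\subseteq[-1,1]$ be its spectrum on the space of
square-summable functions.
\end{notation}

By the girth condition, an arc of length at most $s-1$ is the unique shortest path between its ends, and
the ends of an $s$-arc are at distance $s$ or $s-1$. We call the $s$-arc a {\em geodesic} in the first case and
a {\em detour} in the second.

\begin{lemma}
\label{lem:count}
With reference to Notation~\ref{blank}, the following hold.
\begin{itemize}
\item[{\rm (i)}] The ends of a geodesic are joined by exactly $c$ $s$-arcs, and the ends of a detour by exactly $a$.
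The $2s$-cycles correspond bijectively to the ordered pairs of distinct $s$-arcs with the same initial
vertex and the same terminal vertex.
\item[{\rm (ii)}] Closing a detour by the shortest path between its ends gives a bijection from detours
to $(2s-1)$-cycles. For $1\le n\le s-1$, each $n$-arc occurs at a prescribed position of exactly
$aq^{s-1-n}$ of these cycles.
\end{itemize}
\end{lemma}
\proof
If $\partial(u,v)\in\{s-1,s\}$, then the $s$-arcs from $u$ to $v$ correspond, through their penultimate
vertices, to the elements of $N_{s-1}(u)\cap N(v)$. Two of them therefore differ in their last edges and, by
symmetry, in their first edges. Likewise a detour shares neither its first nor its last edge with the shortest
path between its ends. In both cases we obtain a closed walk of length at most $2s$ which never backtracks,
and by the girth condition it is a cycle. This gives the two bijections. An $n$-arc extends forwards to
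$q^{s-1-n}$ arcs of length $s-1$, and each of these extends to $a$ detours. Rotating and reflecting the cycles, we
obtain the same count at every position. \qed

Let $\C$ be the set of $2s$-cycles. We partition it into $\C_{gg}$, $\C_{gd}$, $\C_{dg}$ and $\C_{dd}$. The first index
is $g$ or $d$ according to whether the two arcs of the cycle from $x_0$ to $x_s$ are geodesics or detours.
The second index records the same for the two arcs from $x_m$ to $x_{m+s}$. A star leaves an index unspecified, so that
$\C_{d*}=\C_{dg}\cup\C_{dd}$. The substitutions of indices
$$
\alpha: i\mapsto i+s,\qquad \beta: i\mapsto m-i
$$
define commuting involutions of $\C$. The map $\alpha$ preserves each of the four classes, while $\beta$ interchanges
their two indices. For a function $F$ on $\C$ we write $F^\alpha=F\circ\alpha$ and $F^\beta=F\circ\beta$.

\medskip
We distinguish two cases, and devote a section to each:
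\begin{itemize}
\item $1\in\sigma(P)$,
\item $1\notin\sigma(P)$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case $1\in\sigma(P)$}
\label{sec:case1}

This case is excluded by a quadratic inequality. Here and in the next section we need the numbers
$$
\gamma_j=\sum_{i=1}^{j}q^{-i},\qquad w_n=\sum_{j=0}^{n-1}(1+2\gamma_j).
$$
Since $q\ge 3$, the sequence $\gamma_j$ increases from $0$ and stays below $1/2$, and
$\sum_{j\ge0}(\gamma_{j+m}-\gamma_j)\le 3/4$. It follows that
\begin{equation}
\label{eq:w}
n\le w_n\le 2n,\qquad w_m+w_\ell\le w_s\le w_{s-1}+2,\qquad w_{s-1}\le w_{2m}\le 2w_m+\tfrac32 .
\end{equation}

\begin{proposition}
\label{prop:gap}
With reference to Notation~\ref{blank}, we have $1\notin\sigma(P)$.
\end{proposition}
\proof
Suppose that $1\in\sigma(P)$. For each $\varepsilon>0$ there is then a real square-summable function $f\ne0$ whose spectral
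measure is supported in $[1-\varepsilon,1]$. Write $f_i=f(x_i)$ and
$$
E_n={1\over kq^{n-1}}\sum_{n\hbox{\scriptsize -arcs}}(f_0-f_n)^2 .
$$
As $\G$ is infinite, $f$ is not constant, and we may assume that $E_1=1$. We have $E_n=2(f,f-Q_n(P)f)$, where
$Q_0(z)=1$, $Q_1(z)=z$ and $qQ_{n+1}(z)=kzQ_n(z)-Q_{n-1}(z)$. The recurrence gives $Q_n(1)=1$ and $Q_n'(1)=w_n$.
Hence $E_n\to w_n$ as $\varepsilon\to 0$.

On $s$-arcs, and hence on $\C$, define
$$
V=(f_0-f_m)^2+(f_m-f_s)^2-(f_0-f_s)^2=2(f_0-f_m)(f_s-f_m).
$$
By Lemma~\ref{lem:count} and \eqref{eq:w},
\begin{align}
{1\over\nu}\sum_{\C}V&=(c-1)q(E_m+E_\ell-E_s)+(a-c)a(E_m+E_\ell-E_{s-1})\nonumber\\
&\le 2a(a-2)+o(1).\label{eq:upper}
\end{align}
On the other hand, $V+V^\alpha+V^\beta+V^{\alpha\beta}=2S^2$ with $S=f_0-f_m+f_s-f_{m+s}$. Therefore
$\sum_\C V\ge\frac12\sum_{\C_{d*}}S^2$.

Fix two vertices at distance $s-1$, and let $y_i$ and $y_i'$ be the values of $f_0-f_m$ and $f_s-f_\ell$ on the $i$-th
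detour from the first to the second. Put $z_i=y_i+y_i'$. On the cycle formed by the $i$-th and the $j$-th detour we have
$S=y_i+y_j'$, and
$$
\sum_{i\ne j}(y_i+y_j')^2\ge\frac14\sum_{i\ne j}(z_i+z_j)^2\ge\frac{a-2}{2}\sum_i z_i^2 .
$$
On each detour,
$$
z^2=2y^2+2y'^2-(y-y')^2\ge 2y^2+2y'^2-\tfrac32(f_0-f_s)^2-3(f_\ell-f_m)^2 .
$$
Summing, and using Lemma~\ref{lem:count}(ii) and \eqref{eq:w}, we find
$$
{1\over\nu}\sum_\C V\ge{a(a-2)\over4}\Big(4E_m-\frac32E_{s-1}-3\Big)\ge{a(a-2)\over4}(m-6)-o(1).
$$
Since $a\ge3$ and $m\ge 15$, this contradicts \eqref{eq:upper}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case $1\notin\sigma(P)$}
\label{sec:case2}

This is the main case. We construct an almost harmonic probability distribution $p$ on $\G$, whose relative entropy
along an edge is a number $I>0$. Along an $m$-arc the relative entropy is then at least $mI$.
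We use the cycles of $\G$ to show that it is also $O(I\log s)$.

\subsection{Means and entropy}

Fix a vertex $o$, with characteristic function $\delta_o$. For $1/2\le t<1$ let
$$
p=(1-t)\sum_{n\ge0}t^nP^n\delta_o,\qquad \varphi=\sqrt p .
$$
Then $p>0$, $\sum_xp(x)=1$ and $p=(1-t)\delta_o+tPp$. Consequently
\begin{equation}
\label{eq:harnack}
\|Pp-p\|_1\le2(1-t),\qquad p(y)\le 2k\,p(x)\quad\hbox{for adjacent } x,y .
\end{equation}
On arcs and cycles we abbreviate $p_i=p(x_i)$ and $\varphi_i=\varphi(x_i)$. Fix a sequence $t\to1$ and a
nonprincipal ultrafilter on it, and let $\lim$ denote the limit along this ultrafilter. For a function $F$ on $n$-arcs,
respectively on $\C$, define
$$
\la F\ra=\lim{1\over kq^{n-1}}\sum_{n\hbox{\scriptsize -arcs}}F,\qquad\qquad
[F]_{gd}=\lim{1\over a(a-1)\nu}\sum_{\C_{gd}}F,
$$
and similarly for the other classes of cycles. We abbreviate $[F]=[F]_{d*}$. Every function to which we apply these means is
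homogeneous of degree one in the values of $p$ near $x_0$, and by \eqref{eq:harnack} is bounded in absolute value by a multiple of
$p_0$ that does not depend on $t$. So the sums converge absolutely and the limits are finite.

We have $\la p_i\ra=1$, and $\la F\ra$ does not change if we reverse the arcs or delete an end vertex on which $F$ does not depend.
Lemma~\ref{lem:count} gives the following rule, which we often use without mention. If $F$ depends only on an arc of length at most $s-1$
in the $(2s-1)$-cycle determined by one of the two detours from $x_0$ to $x_s$, then $[F]=\la F\ra$. The same holds for
$[F]_{*d}$ and the detours from $x_m$ to $x_{m+s}$.

For a continuous nondecreasing function $\zeta$ on $(0,\infty)$ and $n\ge1$ put
$$
D_n(\zeta)=\la(p_{n-1}-p_n)\,\zeta(p_0/p_n)\ra,\qquad
I_n=\la p_0\log(p_0/p_n)\ra=\la h(p_0,p_n)\ra,
$$
and let $D_0(\zeta)=I_0=0$ and $I=I_1$. Finally, let $J_n=\one(p_n>4p_{n-1})$.

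\begin{lemma}
\label{lem:mean}
With reference to Notation~\ref{blank}, the following hold.
\begin{itemize}
\item[{\rm (i)}] Let $1\le j<n$, and let $F$ be a function of $(x_j,\ldots,x_n)$ which is bounded independently of $t$. Then
$\la p_0F\ra=\la(p_j+\gamma_j(p_j-p_{j+1}))F\ra$. In particular $\la p_0F\ra\le\frac32\la p_jF\ra$ if $F\ge0$.
\item[{\rm (ii)}] For $n\ge1$ we have
$$
D_n(\zeta)=\big\la(p_{n-1}-p_n)\big(\zeta(p_0/p_n)-\zeta(p_0/p_{n-1})\big)\big\ra+D_{n-1}(\zeta)/q,
$$
and both summands are nonnegative.
\item[{\rm (iii)}] $I_n=w_nI$ and $I\ge\la(\varphi_0-\varphi_1)^2\ra>0$.
\item[{\rm (iv)}] $\la p_0\one(p_0>2p_n)\ra\lesssim nI$ and $\la p_iJ_n\ra\lesssim I$ for all $i\ge0$ and $n\ge1$.
\end{itemize}
\end{lemma}
\proof
(i) Given $x_1$ and $x_2$, the average of $p_0$ over the $q$ choices of $x_0$ is $(kPp(x_1)-p_2)/q$. By \eqref{eq:harnack} we thus have
$\la(p_0-p_1)F\ra=\la(p_1-p_2)F\ra/q$. Iteration gives $\la(p_i-p_{i+1})F\ra=q^{i-j}\la(p_j-p_{j+1})F\ra$ for $0\le i<j$, and we sum over $i$.

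\smallskip\noindent
(ii) For $n=1$ the identity holds since $\la p_0-p_1\ra=0$. For $n\ge2$ it follows from (i), applied with $j=1$ to the reversed arcs. The first
summand is nonnegative because $\zeta$ is nondecreasing, and the second by induction.

\smallskip\noindent
(iii) By (i), $I_{n+1}-I_n=\la p_0\log(p_n/p_{n+1})\ra=(1+2\gamma_n)I$. By \eqref{eq:h1},
$I\ge\la(\varphi_0-\varphi_1)^2\ra=2\lim(\varphi,\varphi-P\varphi)$. This is positive, since $\|\varphi\|_2=1$ and $1\notin\sigma(P)$.

\smallskip\noindent
(iv) The first bound follows from \eqref{eq:h2}, (iii) and \eqref{eq:w}. It gives $\la p_{n-1}J_n\ra\le\la p_nJ_n\ra\lesssim I$, and (i) takes care of the other values of $i$. \qed

For vertices $u,v$ at distance $s-1$ let $M=M(u,v)$ be the average of $p_m$ over the $a$ detours from $u$ to $v$. The next lemma says that
these $a$ values are about as close to each other as the values of $p$ at adjacent vertices, however large $s$ is.

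\begin{lemma}
\label{lem:close}
With reference to Notation~\ref{blank}, and with $M=M(x_0,x_s)$, we have
$$
[h(p_m,M)]=[p_m\log(p_m/M)]\le 2I .
$$
\end{lemma}
\proof
The equality holds since $[M]=[p_m]=1$. Let $z$ be the vertex at distance $m$ from $x_s$ on the shortest path from $x_s$ to $x_0$, and put
$Y=p_0p_s/p(z)$. As $Y$ and $M$ depend only on $x_0$ and $x_s$,
$$
[p_m\log(Y/M)]=[M\log(Y/M)]\le[Y]-1 .
$$
The three vertices occurring in $Y$ lie on an $(s-1)$-arc, so Lemma~\ref{lem:mean}(i),(ii) gives
$$
[Y]=\la p_0p_{s-1}/p_m\ra=1-\gamma_{s-1-m}D_m({\rm id})\le 1 .
$$
In the $(2s-1)$-cycle of the detour, $x_m$ is joined to $x_0$, $x_s$ and $z$ by arcs of lengths $m$, $\ell$ and $s-1$. Therefore
$$
[p_m\log(p_m/M)]\le[p_m\log(p_m/Y)]=I_m+I_\ell-I_{s-1},
$$
which is at most $2I$ by \eqref{eq:w}. \qed

\subsection{A second moment bound}

By \eqref{eq:harnack} the ratio $p_0/p_m$ is at most $(2k)^m$. We now show that its second moment is bounded by a fixed polynomial in $a$ and $s$, times $I$,
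once the mean is subtracted. In this subsection we write
$$
r=p_0/p_m,\qquad \zeta(z)=(z^2-4a^2)_+,\qquad \chi=\big\la(p_0^2/p_1)\one(p_0>2p_1)\big\ra .
$$

\begin{lemma}
\label{lem:transport}
With reference to Notation~\ref{blank}, we have $D_m(\zeta)\lesssim a^8(mI+\chi)$.
\end{lemma}
\proof
For the moment fix $t$ and a number $\tau>0$. Give a cycle the weight $\omega=1/(c-1)$ if it lies in $\C_{*g}$, and $\omega=1/(a-1)$ if it lies in $\C_{*d}$.
Each $s$-arc occurs as $(x_{m+s},x_{m+s+1},\ldots,x_m)$ in cycles of total weight $1$, and the same is true for $(x_{m+s},x_{m+s-1},\ldots,x_m)$.
The vertex $x_0$ has position $\ell$ in the first of these arcs, and $x_s$ has position $m$ in the second. Multiplying the inequality
$$
p_{m+s}\one(r>\tau)\le(p_{m+s}-\tau p_s)_++\min\{p_{m+s},\tau p_s\}\one(r>\tau)
$$
by $\omega$ and summing over $\C$, we therefore obtain
\begin{equation}
\label{eq:tau}
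\sum_{s\hbox{\scriptsize -arcs}}\Big(p_0\one(p_\ell>\tau p_s)-(p_0-\tau p_m)_+-\tau p_s\one(r>\tau)\Big)\le\sum_X R(X).
\end{equation}
Here $X=(x_0,\ldots,x_s)$ runs over the $s$-arcs with $r>\tau$, and
$$
R(X)=\sum\omega\min\{p_{m+s},\tau p_s\}-\tau p_s,
$$
where the sum is over the cycles that begin with $X$.

Suppose that $X$ is a geodesic. It begins $c-1$ cycles, and $1/(c-1)-1/(a-1)\ge a^{-2}$. So if $n$ of these cycles lie in $\C_{gd}$, then $R(X)\le-n\tau p_s/a^2$.

Suppose that $X$ is a detour. Let $y_1,\ldots,y_a$ be the values of $p$ at position $m$ on the detours from $x_s$ to $x_0$. Then
$R(X)\le\sum_j\min\{y_j,\tau p_s\}-\tau p_s$. This is at most $0$ unless $a\max_jy_j>\tau p_s$, and it is always at most $\sum_jy_j-\max_jy_j$. Hence
$$
R(X)\le\sum_{i\ne j}y_j\one(y_j\le y_i,\ ay_i>\tau p_s).
$$
Since $a$ detours $X$ share the same ends, the detours contribute to the right side of \eqref{eq:tau} at most
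$$
a\sum_{\C_{d*}}p_{-m}\one(p_{-m}\le p_m,\ ap_m>\tau p_0)=a\sum_{\C_{*d}}p_{2m}\one(p_{2m}\le p_0,\ ar>\tau),
$$
where the equality comes from applying $\beta$.

Now integrate \eqref{eq:tau} over $\tau\ge2a$, divide by $\nu$ and pass to the limit. The left side becomes
$$
q\big\la p_0(p_\ell/p_s-2a)_+-\tfrac12p_m(r-2a)_+^2-\tfrac12p_s\zeta(r)\big\ra .
$$
We apply Lemma~\ref{lem:mean}(i) with $j=\ell$ to the first term and, after reversal, to the third. Since
$2r(r-2a)_+=(r-2a)_+^2+\zeta(r)$, the result is
$$
q\gamma_\ell\Big(\la(p_0-p_1)(r-2a)_+\ra+\tfrac12D_m(\zeta)\Big).
$$
By reversal the first summand in the parentheses equals $D_m(\zeta')$ for the nondecreasing function $\zeta'(z)=-(1/z-2a)_+$, so it is nonnegative.
As $q\gamma_\ell\ge1$, we conclude that
\begin{equation}
\label{eq:D}
{D_m(\zeta)\over2a(a-1)}\le\Big[a^2F-{p_s\zeta(r)\over2a^2}\Big]_{gd}+a^2[F]_{dd},
\end{equation}
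where $F=r\,p_{2m}\one(p_{2m}\le p_0,\ r>2)$.

Consider the function in the first bracket. If $r\le8a^4$, it is at most $8a^6p_0\one(r>2)$. If $r>8a^4$, then $\zeta(r)\ge r^2/2$, and the function can be
positive only if $p_{2m}/p_s>r/(4a^4)>2$. In that case $2m=s-1$, and the function is at most $4a^6(p_{s-1}^2/p_s)\one(p_{s-1}>2p_s)$.
Each of these two bounds is nonnegative and depends on an arc of length at most $m$ within one of the arcs from $x_m$ to $x_{m+s}$. Summing them over all of
$\C_{*d}$ and using Lemma~\ref{lem:mean}(iv), we see that the first bracket is $\lesssim a^6(mI+\chi)$.

For the second bracket we use $[F]_{dd}\le[r\,p_{2m}\one(r>2)]$. By Lemma~\ref{lem:mean}(i),(iv),
$$
[r\,p_{s-1}\one(r>2)]\le\tfrac32\la p_0\one(r>2)\ra\lesssim mI ,
$$
which suffices if $s$ is odd. If $s$ is even, put $r_1=p_0/p_1$ and $r_2=p_s/p_{s-1}$. Then
$$
r\,p_s\one(r>2)\le2r\,p_{s-1}\one(r>2)+{p_1p_{s-1}\over p_m}\Big(r_1^2\one(r_1>2)+r_2^2\one(r_2>2)\Big).
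$$
Each of the last two terms depends on an $(s-1)$-arc, and has mean at most $\frac32\chi$ by Lemma~\ref{lem:mean}(i). So $[F]_{dd}\lesssim mI+\chi$ in both cases, and the lemma
follows from \eqref{eq:D}. \qed

\begin{proposition}
\label{prop:moment}
With reference to Notation~\ref{blank}, we have $\la p_0^2/p_m\ra-1\lesssim a^{16}s^2I$.
\end{proposition}
\proof
Let $\psi=(p_0-p_1)(p_1^{-2}-p_0^{-2})\ge0$ and $b_j=\la\psi p_j^2\ra$. Since $\psi$ is symmetric in $p_0$ and $p_1$, we have $b_0=b_1$. For $j\ge1$, convexity and
Lemma~\ref{lem:mean}(i) give
$$
b_{j+1}-b_j\ge2\la\psi p_j(p_{j+1}-p_j)\ra={2\over q}\la\psi p_j(p_j-p_{j-1})\ra\ge{b_j-b_{j-1}\over q}.
$$
Thus the sequence $b_j$ is nondecreasing. For the function $\zeta_0(z)=z^2$, the first summand in Lemma~\ref{lem:mean}(ii) equals $b_n$, by reversal.
Hence $D_n(\zeta_0)\le\frac32b_m$ for $n\le m$. Since $1/p_n-1/p_{n-1}\le(p_{n-1}-p_n)/p_n^2$, it follows that
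\begin{equation}
\label{eq:chi}
\la p_0^2/p_m\ra-1\le\sum_{n=1}^mD_n(\zeta_0)\le\tfrac32\,m\,b_m .
\end{equation}
The function $\zeta_0(z)-\zeta(z)=\min\{z^2,4a^2\}$ is $8a^2$-Lipschitz in $\log z$, and $\la(p_0-p_1)\log(p_0/p_1)\ra=2I$.
So Lemma~\ref{lem:mean}(ii) also gives $b_m\le D_m(\zeta)+16a^2I$. Moreover $\psi p_0^2\ge\frac38\,p_0^3/p_1^2$ when $p_0>2p_1$, so the Cauchy--Schwarz inequality and
Lemma~\ref{lem:mean}(iv) give $\chi^2\lesssim b_0I\le b_mI$. By Lemma~\ref{lem:transport} we now have
$b_m\lesssim a^8(mI+\sqrt{b_mI})$. Therefore $b_m\lesssim a^{16}mI$, and \eqref{eq:chi} completes the proof. \qed

\subsection{A correlation bound}

Let $u,v$ be vertices at distance $s-1$, and on any arc put
$$
\tilde p_n=\min\{p_n,\,2\varphi_n\varphi_{n-1}\},\qquad\hbox{so that}\qquad (1-J_n)p_n\le\tilde p_n\le p_n .
$$
For $1\le i\le a$ let $\xi_i$ and $\eta_i$ be the values of $p_m/p_0$ and $\tilde p_\ell/p_0$ on the $i$-th detour from $u$ to $v$. Writing $\avg$ for
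the arithmetic mean, we define
\begin{equation}
\label{eq:LGD}
\begin{array}{c}
\displaystyle L=\avg_i\xi_i,\qquad G=\avg_{i\ne j}\,(\sqrt{\xi_i}-1)(\eta_j-1),\\[3mm]
\displaystyle \Delta=\avg_i\big(h(\xi_i,L)+h(\xi_i,\eta_i)\big).
\end{array}
\end{equation}
Note that $L=M(u,v)/p(u)$. For a function $Y$ of the ordered pair $(u,v)$ let
$$
\EE\, Y=\lim{1\over\nu}\sum_{\partial(u,v)=s-1}p(u)Y(u,v)=[p_0Y(x_0,x_s)].
$$
We first show that distinct detours are, on average, at most weakly positively correlated.

\begin{lemma}
\label{lem:corr}
With reference to Notation~\ref{blank}, we have $\EE\,\Delta\lesssim I$ and $\EE\,G\lesssim I$.
\end{lemma}
\proof
We have $\EE\,\Delta=[h(p_m,M)]+\la h(p_m,\tilde p_\ell)\ra$. The first term is at most $2I$ by Lemma~\ref{lem:close}. Since $\la\tilde p_\ell\ra\le1$, the second is at most
$I_{\ell-m}+\la p_m\log(p_\ell/\tilde p_\ell)\ra$. As $m\in\{\ell-1,\ell\}$, we have
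$p_m\log(p_\ell/\tilde p_\ell)\le J_\ell\,p_\ell\log(p_\ell/p_{\ell-1})$, and this has mean at most $6I$ by \eqref{eq:h2}. So $\EE\,\Delta\lesssim I$.

\medskip\noindent
For the second claim define, on $s$-arcs and hence on $\C$,
$$
Z={\varphi_0p_s\over\varphi_m},\qquad\tilde Z={\varphi_0\tilde p_s\over\varphi_m},\qquad e=\varphi_0\varphi_m .
$$
By Lemma~\ref{lem:mean}(i),(ii) we have $\la Z-e\ra=-\gamma_\ell D_m(\sqrt{\,\cdot\,})\le0$. Next,
$0\le Z-\tilde Z\le\frac12(1+p_0/p_m)p_sJ_s$, and so $\la Z-\tilde Z\ra=O(I)$ by Lemma~\ref{lem:mean}(i),(iv). Write
$$
\tilde Z={\varphi_0p_{s-1}\over\varphi_m}+{\varphi_1(\tilde p_s-p_{s-1})\over\varphi_m}+{(\varphi_0-\varphi_1)(\tilde p_s-p_{s-1})\over\varphi_m}.
$$
Each of the first two terms depends on an $(s-1)$-arc, so its means $[\,\cdot\,]$ and $\la\,\cdot\,\ra$ agree. The definition of $\tilde p_s$ gives
$|\tilde p_s-p_{s-1}|\le3\varphi_{s-1}|\varphi_s-\varphi_{s-1}|$. The absolute value of the third term is therefore at most
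$$
\tfrac32(\varphi_0-\varphi_1)^2p_{s-1}/p_m+\tfrac32(\varphi_s-\varphi_{s-1})^2,
$$
and both means of this expression are $O(I)$ by Lemma~\ref{lem:mean}(i),(iii). Since $[e]=\la e\ra$, we have shown that
\begin{equation}
\label{eq:short}
[\tilde Z-e]=\la Z-e\ra+O(I),\qquad\hbox{and hence}\qquad[\tilde Z-e]\lesssim I .
\end{equation}

A sum over the geodesics is the sum over all $s$-arcs minus the sum over the detours, and each geodesic begins $c-1$ cycles. Using $Z\ge\tilde Z$, \eqref{eq:short} and $c<a\le q$, we get
\begin{align*}
[Z-e]_{g*}&={c-1\over a(a-1)}\big(q\la Z-e\ra-a[Z-e]\big)\\
&\le{c-1\over a(a-1)}\big((q-a)\la Z-e\ra+O(aI)\big)\lesssim I .
\end{align*}
Now $e^\beta=e$ and $ZZ^\beta=p_sp_{m+s}=(e^\alpha)^2$, so that $Z+Z^\beta\ge2e^\alpha$. As $\C_{gg}$ is invariant under $\alpha$ and $\beta$, this gives $[Z-e]_{gg}\ge0$. Therefore
\begin{equation}
\label{eq:gd}
[\tilde Z-e]_{gd}\le[Z-e]_{gd}\lesssim I .
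\end{equation}

In the same way $\tilde Z+\tilde Z^\beta\ge2e^\alpha(1-J_s-J')$, where $J'=\one(p_{m+s}>4p_{m+s+1})$. We claim that
$[e^\alpha(J_s+J')]\lesssim I$. Indeed $2e^\alpha\le p_s+p_{m+s}$, and Lemma~\ref{lem:mean}(iv) applies directly to $[p_sJ_s]$, $[p_sJ']$ and $[p_{m+s}J']$.
In the remaining term we substitute $i\mapsto s-i$ and average over the second detour. By \eqref{eq:h1}, Lemma~\ref{lem:mean}(iv) and Lemma~\ref{lem:close},
\begin{align*}
[p_{m+s}J_s]=[p_{-m}\one(p_0>4p_1)]&\le{a\over a-1}[M\one(p_0>4p_1)]\\
&\le3\la p_m\one(p_0>4p_1)\ra+3[h(p_m,M)]\lesssim I .
\end{align*}
This proves the claim. Since $\alpha$ preserves $\C_{dg}$ and $\beta$ maps it onto $\C_{gd}$, summation over $\C_{dg}$ gives
\begin{equation}
\label{eq:dg}
-[\tilde Z-e]_{dg}-[\tilde Z-e]_{gd}\lesssim I .
\end{equation}
Combining \eqref{eq:short}, \eqref{eq:gd} and \eqref{eq:dg}, we obtain
$$
[\tilde Z^\beta-e]=[\tilde Z-e]_{*d}=[\tilde Z-e]_{gd}+[\tilde Z-e]-[\tilde Z-e]_{dg}\lesssim I .
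$$
On the cycle formed by the $i$-th and the $j$-th detour we have $\tilde Z^\beta-e=p_0\sqrt{\xi_i}\,(\eta_j-1)$. Hence
$\EE\,G=[\tilde Z^\beta-e]+1-\la\tilde p_\ell\ra$. As $1-\la\tilde p_\ell\ra\le\la p_\ell J_\ell\ra\lesssim I$, the proof is complete. \qed

The next lemma is an inequality between real numbers which works in the opposite direction. It is here that we need $a\ge3$.

\begin{lemma}
\label{lem:numbers}
There are absolute constants $\kappa,K>0$ with the following property. Let $a\ge3$, let $\xi_i,\eta_i$ $(1\le i\le a)$ be any positive numbers, and define $L,G,\Delta$ by
\eqref{eq:LGD}. Then the following hold.
\begin{itemize}
\item[{\rm (i)}] If $L\ge1$, then $G\ge\avg_{i\ne j}\sqrt{\xi_i}\,\eta_j-3L-2\Delta$.
\item[{\rm (ii)}] $G\ge\kappa\,h(L,1)-K\big(1+(\log L)_+/\log a\big)\Delta$.
\end{itemize}
\end{lemma}
\proof
(i) We have $\avg\sqrt{\xi_i}\le\sqrt L\le L$, and $\avg\eta_j\le2L+2\Delta$ by \eqref{eq:h1}.

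\smallskip\noindent
(ii) Fix an absolute constant $L_0\ge6$ such that $0.36L^{9/8}\ge3L+2L\log L$ for all $L\ge L_0$.

Assume first that $L\le L_0$. Put $y=\sqrt L-1$, $z=\sqrt L+1$, $d_i=\sqrt{\xi_i}-\sqrt L$ and $f_j=\sqrt{\eta_j}-\sqrt L$. By \eqref{eq:h1},
$\avg d_i^2\le\Delta$ and $\avg f_j^2\le2\Delta$. Hence
\begin{align*}
G&=\avg_{i\ne j}\,(y+d_i)(yz+2\sqrt Lf_j)+\avg_{i\ne j}\,(\sqrt{\xi_i}-1)f_j^2\\
&\ge z\big(y^2-4|y|\sqrt\Delta-3\Delta\big)-2\Delta\ \ge\ z\big(y^2/2-13\Delta\big).
\end{align*}
Since $h(L,1)\le y^2z^2$ and $z\le\sqrt{L_0}+1$, the claim follows.

Assume now that $L>L_0$, so that $h(L,1)\le L\log L$. Let $\rho=\min\{a/2,L^{1/4}\}$. Then $\rho\ge3/2$ and $4\log\rho\ge\min\{\log a,\log L\}$.
If $\Delta>L(\log\rho)/60$, then $L\le L\log L\lesssim(1+\log L/\log a)\Delta$, and the claim follows from (i).

Otherwise call $i$ {\em good} if $\xi_i\le\rho L$ and $\xi_i\le\rho\eta_i$. By \eqref{eq:h2}, the sum of the $\xi_i$ over the indices that are not good is at most
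$6a\Delta/\log\rho\le aL/10$. So the good $\xi_i$ have sum at least $0.9aL$, and each of them is at most $0.5aL$. It follows that
$$
\sum_{i\ne j}\sqrt{\xi_i}\,\eta_j\ge{1\over\rho^{3/2}\sqrt L}\sum_{i\ne j\ {\rm good}}\xi_i\xi_j\ge{0.9\cdot0.4\,a^2L^2\over L^{7/8}}=0.36\,a^2L^{9/8}.
$$
As $2\Delta\le L\log L$, part (i) and the choice of $L_0$ give $G\ge L\log L\ge h(L,1)$. \qed

\begin{proposition}
\label{prop:final}
With reference to Notation~\ref{blank}, we have $s\lesssim\log s$.
\end{proposition}
\proof
Since $\EE\,L=\EE\,1=1$, Lemma~\ref{lem:mean}(iii) and Lemma~\ref{lem:close} give
\begin{equation}
\label{eq:lower}
\EE\,h(L,1)=[p_m\log(M/p_0)]=I_m-[p_m\log(p_m/M)]\ge(m-2)I .
\end{equation}
By convexity and Proposition~\ref{prop:moment},
$$
\EE\,(L-1)^2\le\EE\avg_i(\xi_i-1)^2=\la p_m^2/p_0\ra-1\lesssim a^{16}s^2I .
$$
Let $\Theta=a^{32}s^4$. For $L>\Theta$ we have $L+h(L,1)\lesssim L^{3/2}\lesssim(L-1)^2/\sqrt\Theta$, and so
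$$
\EE\big((L+h(L,1))\one(L>\Theta)\big)\lesssim I .
$$
We apply Lemma~\ref{lem:numbers}(ii) where $L\le\Theta$, and Lemma~\ref{lem:numbers}(i) where $L>\Theta$. Since $\log\Theta/\log a\le32+4\log s$, we obtain
$$
\kappa\,\EE\,h(L,1)\le\EE\,G+O(\log s)\,\EE\,\Delta+O(I).
$$
By Lemma~\ref{lem:corr} and \eqref{eq:lower} this yields $(m-2)I\lesssim I\log s$. As $I>0$, the result follows. \qed

\noindent
{\sc Proof of Theorem~\ref{the:main}.}
An infinite $(s,c,a,k)$-graph with $s\ge30$ is as in Notation~\ref{blank}. By Proposition~\ref{prop:gap} it falls under the case treated in this section, so
Proposition~\ref{prop:final} bounds $s$ by an absolute constant. This proves the first claim.

Suppose that for some $s\ge s_0$, $c$, $a$ and $k$ there are infinitely many nonisomorphic $(s,c,a,k)$-graphs. Their diameters are then unbounded. Root each of them at a vertex
of valency $k$. By a diagonal argument there is a subsequence along which the rooted ball of each radius is eventually constant, and these balls define an infinite connected
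graph of maximum valency $k$. It has no cycle of length less than $2s-1$, and it inherits the conditions defining $a$ and $c$, since these are local. As $c\ge2$, it contains a $2s$-cycle.
It is thus an infinite $(s,c,a,k)$-graph, contrary to the first claim. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
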